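# Lifting the Calabi–Yau property: ungraded normal extensions and arbitrary codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou, Shen and Lu proved that the skew Calabi–Yau property lifts from $R/\hbar R$ to $R$ when $R$ is positively graded and locally finite and $\hbar$ is a regular normal element of positive degree. We give necessary and sufficient conditions for lifting the twisted Calabi–Yau property with no grading, and with any invertible ideal in place of $\hbar R$. For graded algebras we give a necessary and sufficient condition in arbitrary codimension, without local finiteness. The second result contains the theorem of Zhou, Shen and Lu, including their formula for the Nakayama automorphism.

## 1. Introduction

### Conventions

Algebras are nonzero unital algebras over a field $k$. Bimodules are $k$-central, $\otimes=\otimes_k$, and $A^e=A\otimes A^o$. Algebras may be graded by an abelian group $G$. In that case modules are graded, Hom and Ext are summed over all degrees, and $M(\gamma)_\delta=M_{\gamma+\delta}$. The ungraded case is $G=0$. We abbreviate "finitely generated" to f.g. and "Calabi–Yau" to CY.

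A complex is *perfect* if it is quasi-isomorphic to a bounded complex of f.g. projective modules. An algebra $A$ is *smooth* if it is perfect over $A^e$. It is $FP_r$ if it has a projective $A^e$-resolution whose terms of index at most $r$ are f.g. Finitely generated algebras are $FP_1$, finitely presented algebras are $FP_2$, and $A$ is $FP_\infty$ if $A^e$ is noetherian.

Put $\Theta_A=\operatorname{RHom}_{A^e}(A,A^e)$. A smooth algebra $A$ is *twisted CY of dimension $n$* if $\Theta_A\cong U_A[-n]$ for an invertible bimodule $U_A$. It is *skew CY* if moreover $U_A\cong{}^1A^{\mu_A}(\ell_A)$ for an automorphism $\mu_A$ and some $\ell_A\in G$.

For the skew property it suffices that $U_A$ be free, as a left module, on one homogeneous element $u$. Indeed, $ua=\mu(a)u$ then defines an endomorphism $\mu$ of $A$, which is bijective by Morita theory.

For a regular normal element $\hbar$, define the automorphism $\tau$ by $\hbar a=\tau(a)\hbar$.

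### Previous results

**Theorem** (Zhou–Shen–Lu [ZSL, Theorem 3.1]). *Let $R$ be $G$-graded and locally finite, and let $\hbar$ be a regular normal element of degree $\varepsilon$. Suppose that a homomorphism $p:G\to\mathbb Z$ satisfies $p(\operatorname{supp}R)\subseteq\mathbb N$ and $p(\varepsilon)>0$. If $B=R/\hbar R$ is skew CY of dimension $d$, then $R$ is skew CY of dimension $d+1$, with $\ell_R=\ell_B+\varepsilon$ and $\mu_B=\bar\mu_R\bar\tau$.*

Connected graded versions appear in [RRZ, Lemma 1.5] and [CKS]. In 2026, Gaddis and Keeler [GK, §2] applied this theorem and reproved the lifting for generalized Artin–Schelter (AS) regular algebras. The other closest results I know are these.

- Reyes and Rogalski [RR] proved that a locally finite $\mathbb N$-graded algebra is twisted CY exactly when it is generalized AS regular and separable modulo its graded radical.
- Wu and Zhu [WZ] lifted the twisted and skew CY properties from $\operatorname{gr}A$ to a positively filtered algebra $A$.
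- Liu, Wang and Wu [LWW] proved that Ore extensions preserve the skew CY property.
- Baki [Ba] proved that Ore localizations of twisted CY algebras are twisted CY.
- In codimension zero, Zhu [Zhu] treated Frobenius extensions, and Lauritzen and Thomsen [LT] treated finite extensions of division algebras.

### New results

The first theorem removes the grading. An ideal $I\subsetneq R$ is *invertible* if some algebra containing $R$ has an $R$-subbimodule $I^{-1}$ with $II^{-1}=I^{-1}I=R$. We then put $S=\bigcup_m I^{-m}$. For a regular normal nonunit $\hbar$, the ideal $\hbar R$ is invertible and $S=R[\hbar^{-1}]$.

**Theorem A.** *Let $I$ be an invertible ideal of an ungraded algebra $R$. Suppose that $B=R/I$ is twisted CY of dimension $d$. The following are equivalent.*

*(a) $R$ is twisted CY.*

*(b) $S$ is twisted CY of dimension $d+1$, and $R$ is $FP_\infty$.*

*(c) $S$ is twisted CY of dimension $d+1$; there is an invertible $R$-bimodule $U_0$ with $U_S\cong S\otimes_RU_0$ as $S$-$R$-bimodules; and $R$ is $FP_r$ for $r=\lceil (d+1)/2\rceil$.*

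*In this case $R$ has dimension $d+1$, and*
$$IU_R=U_RI,\qquad U_R/IU_R\cong U_B\otimes_B(I^{-1}/R),\qquad S\otimes_RU_R\cong U_S .$$
*If in addition $I=\hbar R$ with $\hbar$ regular normal, $B$ is a domain, and $S$ is skew CY, then $R$ is skew CY with $\mu_R=\tau^j\mu_S|_R$ for some $j\in\mathbb Z$.*

The bimodule $U_0$ exists whenever $S$ is skew CY and $\mu_S(R)=R$, for instance when $S$ is CY. In dimension $d+1\le4$, the finiteness condition in (c) holds for every finitely presented algebra. Examples 5.1 and 5.2 show that neither the finiteness condition nor the condition on $S$ can be omitted.

The second theorem allows arbitrary codimension. Call a graded ideal $I$ of a $G$-graded algebra $R$ *small* if for each $\gamma\in G$ we have $(I^m\otimes R)_\gamma=0$ for $m\gg0$. This holds if some homomorphism $p:G\to\mathbb Z$ is nonnegative on $\operatorname{supp}R$ and positive on $\operatorname{supp}I$.

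Call a graded algebra homomorphism $f:R\to B$ *local* if, for some small ideal $I$, the quotient map $R\to R/I$ factors through $f$ as a map of graded algebras. Quotients by small ideals are local. So is every homomorphism of $\mathbb N$-graded algebras that is bijective in degree zero.

**Theorem B.** *Let $f:R\to B$ be local. Suppose that $B$ is smooth, and perfect as a left and as a right $R$-module. Then $R$ is smooth, and any two of the following imply the third.*

*(i) $R$ is twisted CY of dimension $d+c$.*

*(ii) $B$ is twisted CY of dimension $d$.*

*(iii) $\operatorname{Ext}^i_R(B,R)=0=\operatorname{Ext}^i_{R^o}(B,R)$ for $i\ne c$. Moreover, the left $B$-module $W=\operatorname{Ext}^c_R(B,R)$ and the right $B$-module $W'=\operatorname{Ext}^c_{R^o}(B,R)$ are f.g. projective generators.*

*When these hold, $B\otimes_RU_R\cong U_B\otimes_BW$ and $U_R\otimes_RB\cong W'\otimes_BU_B$ as bimodules.*

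For quotients, a one-sided hypothesis suffices.

**Corollary C.** *Let $I$ be small and let $B=R/I$ be twisted CY of dimension $d$. Suppose that ${}_RB$ is perfect and that $\operatorname{Ext}^i_R(B,R)=0$ for $i\neq c$. Suppose that $W=\operatorname{Ext}^c_R(B,R)$ satisfies $WI=0$ and is a f.g. projective generator as a right $B$-module. Then $R$ is twisted CY of dimension $d+c$.*

*If $B$ is skew CY and $W\cong B(\lambda)$ as a right module, then $W\cong{}^1B^\nu(\lambda)$ for an automorphism $\nu$, and $R$ is skew CY. One can choose its data so that*
$$\ell_R=\ell_B+\lambda,\qquad \mu_R(I)=I,\qquad \bar\mu_R=\mu_B\nu .$$

For $I=\hbar R$ we have $c=1$ and $W=\hbar^{-1}R/R\cong{}^1B^{\bar\tau^{-1}}(\varepsilon)$. This gives the Zhou–Shen–Lu theorem without local finiteness. That case is close to the filtered lifting theorem of [WZ]. The main advances here are Theorem A and the arbitrary kernels allowed in Theorem B, which need not be generated by normal elements.

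Here is an application. We call a connected graded algebra $C$ *AS regular of dimension $c$* if ${}_Ck$ is perfect and $\operatorname{RHom}_C(k,C)\cong k(\lambda)[-c]$ for some $\lambda$.

**Corollary D.** *Let $A=\bigcup_{j\ge0}F_j$ be a filtered algebra such that $B=F_0$ is twisted (respectively skew) CY of dimension $d$. Suppose that $\operatorname{gr}A$ has a graded subalgebra $C$ which is AS regular of dimension $c$. Suppose that the multiplication maps $B\otimes C\to\operatorname{gr}A$ and $C\otimes B\to\operatorname{gr}A$ are bijective. Then $A$ is twisted (respectively skew) CY of dimension $d+c$.*

Ore extensions correspond to $C=k[x]$. The corollary also covers double Ore extensions and bijective graded twisted tensor products with $C$, over an arbitrary twisted CY base. These were treated for connected graded bases in [ZZ] and [SZL].

Several ideas have precedents. Theorem B is modelled on the Gorenstein homomorphisms of Avramov and Foxby [AF]. Lemma 2.1 appears for division algebras in [LT, §4]. Lemma 2.2 parallels a theorem of Farrell on duality groups [Fa]. Lemma 3.1 is in the spirit of Beauville–Laszlo gluing [BL]. The halving of the finiteness condition in Theorem A(c) has a group-theoretic analogue in [HK]. Lemma 4.1 extends [ZSL, Lemma 3.8].

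## 2. Duality for bimodules

In this section $G$ is arbitrary. For an $A$-$C$-bimodule $X$ put
$$X^!=\operatorname{RHom}_{A\otimes C^o}(X,A\otimes C).$$
The inner actions on $A\otimes C$ make this a complex of $C$-$A$-bimodules. In particular $\Theta_A=A^!$.

Let $A$ be smooth, and let $P\to A$ be a finite resolution by f.g. projective bimodules. Then $\Theta_A$ is represented by $P^*=\operatorname{Hom}_{A^e}(P,A\otimes A)$, again a bounded complex of f.g. projective bimodules.

Let $M$ and $N$ be complexes of left and right $A$-modules respectively. Writing $\phi(p)=\sum\phi'(p)\otimes\phi''(p)$, we have, with the usual signs, a natural map
$$N\otimes_AP^*\otimes_AM\to\operatorname{Hom}_{A^e}(P,M\otimes N),\qquad y\otimes\phi\otimes x\mapsto\Big(p\mapsto\sum\phi'(p)x\otimes y\phi''(p)\Big).$$
It is bijective, as one checks with $P$ replaced by $A\otimes A$. Thus
$$\operatorname{RHom}_{A^e}(A,M\otimes N)\cong N\otimes^L_A\Theta_A\otimes^L_AM, \tag{2.1}$$
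compatibly with any further actions on $M$ and $N$.

**Lemma 2.1.** *Let $X$ be an $A$-$C$-bimodule.*

*(a) If $C$ is smooth and ${}_AX$ is perfect, then $X$ is perfect over $A\otimes C^o$, and $X^!\cong\Theta_C\otimes^L_C\operatorname{RHom}_A(X,A)$.*

*(b) If $A$ is smooth and $X_C$ is perfect, then $X$ is perfect over $A\otimes C^o$, and $X^!\cong\operatorname{RHom}_{C^o}(X,C)\otimes^L_A\Theta_A$.*

*Proof.* We prove (a); part (b) is symmetric. Let $P\to C$ be a finite resolution by f.g. projective bimodules. It splits over $C$ on the left, so $X\otimes_CP$ resolves $X$. Its terms are summands of finite sums of shifts of $X\otimes C$, which is perfect over $A\otimes C^o$. Hence $X$ is perfect.

Let $Q\to X$ be a projective bimodule resolution. Then $Q\otimes_CP$ is another one, and adjunction gives
$$X^!\cong\operatorname{Hom}_{C^e}\big(P,\operatorname{Hom}_A(Q,A\otimes C)\big).$$
The natural map $\operatorname{Hom}_A(Q,A)\otimes C\to\operatorname{Hom}_A(Q,A\otimes C)$ respects all actions. It is a quasi-isomorphism because ${}_AX$ is perfect. Now apply (2.1) to the algebra $C$. ∎

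**Lemma 2.2.** *Let $A$ be smooth, with $\Theta_A\cong U[-n]$ for a bimodule $U$ that is f.g. projective on each side. Then $U$ is invertible.*

*Proof.* Biduality for the perfect $A^e$-module $A$ gives $U^!\cong A[-n]$. The two parts of Lemma 2.1, applied to $X=U$, now give bimodule isomorphisms
$$U\otimes_A\operatorname{Hom}_A(U,A)\cong A\cong\operatorname{Hom}_{A^o}(U,A)\otimes_AU.$$
So $U$ has a left inverse and a right inverse. ∎

**Proposition 2.3.** *Let $R\to B$ be any homomorphism of smooth algebras such that $B$ is perfect over $R$ on each side. Put $\omega=\operatorname{RHom}_R(B,R)$ and $\omega'=\operatorname{RHom}_{R^o}(B,R)$. In the derived categories of bimodules,*
$$B\otimes^L_R\Theta_R\cong\Theta_B\otimes^L_B\omega,\qquad \Theta_R\otimes^L_RB\cong\omega'\otimes^L_B\Theta_B. \tag{2.2}$$
*If condition (i) of Theorem B holds, then (ii) and (iii) are equivalent.*

*Proof.* To get (2.2), apply both parts of Lemma 2.1 to ${}_RB_B$, and then to ${}_BB_R$.

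Assume (i). Then $B\otimes_RU_R$ is a f.g. projective generator as a left $B$-module. If (ii) holds, then (2.2) gives
$$\omega\cong U_B^{-1}\otimes_B(B\otimes_RU_R)[-c].$$
This and the symmetric formula for $\omega'$ prove (iii).

If (iii) holds, then $\Theta_B\otimes_BW\cong(B\otimes_RU_R)[-d]$. The left module $B$ is a summand of a finite sum of degree shifts of $W$. Hence $\Theta_B$, as a complex of left modules, is a summand of a finite sum of degree shifts of $(B\otimes_RU_R)[-d]$. Its cohomology is therefore concentrated in degree $d$ and is f.g. projective on the left. The same holds on the right, so Lemma 2.2 gives (ii). ∎

## 3. Proof of Theorem A

Throughout this section, $I$ is invertible, $B=R/I$ is twisted CY of dimension $d$, and $n=d+1$.

### 3.1. Preliminaries

By Morita theory, each $I^j$ with $j\in\mathbb Z$ is an invertible $R$-bimodule, and multiplication gives $I^i\otimes_RI^j\cong I^{i+j}$. We use the following consequences.

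- $S$ is flat over $R$ on each side, and $S\otimes_RS=S$.
- If $M$ is an $R$-submodule of a left $S$-module, then $I^j\otimes_RM\cong I^jM$.
- $L_j=I^j/I^{j+1}$ is an invertible $B$-bimodule.
- $B$ is perfect of projective dimension at most one on each side, and $\omega\cong\omega'\cong L_{-1}[-1]$.
- For any left module $M$, the kernel and cokernel of $M\to S\otimes_RM$ are *torsion*: each of their elements is killed by a power of $I$. The same holds for right modules.

Write $H^j(R,M)$ and $H_i(R,M)$ for Hochschild cohomology and homology. If $P\to R$ is a projective bimodule resolution, then
$$S\otimes_RP\otimes_RS,\qquad P\otimes_RB,\qquad B\otimes_RP$$
are projective resolutions of ${}_SS_S$, ${}_RB_B$ and ${}_BB_R$. The first gives:

**(H1)** For an $S$-bimodule $M$, we have $H^j(R,M)=H^j(S,M)$ and $H_i(R,M)=H_i(S,M)$. If $R$ is smooth, so is $S$.

The other two show that, on bimodules killed by $I$ on one side, Hochschild cohomology and homology are Ext and Tor functors of ${}_RB_B$ or ${}_BB_R$. By Lemma 2.1 these two bimodules are perfect. Their duals $\Theta_B\otimes_B^L\omega$ and $\omega'\otimes_B^L\Theta_B$ are concentrated in degree $n$. This uses smoothness of $B$ only. Hence:

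**(H2)** If $IM=0$ or $MI=0$, then $H^j(R,M)=0$ for $j>n$. If $Q$ is a f.g. projective $R$-$B$-bimodule or $B$-$R$-bimodule, then $H^j(R,Q)=0$ for $j\ne n$. For such $Q$, any product of copies of $Q$ satisfies $H_i(R,\prod Q)=0$ for $i>0$.

The next lemma supplies the one-sided finiteness needed to apply Lemma 2.2.

**Lemma 3.1.** *Let $E$ be an invertible $S$-bimodule, and let $U\subseteq E$ be an $R$-subbimodule. Suppose that $SU=E=US$, that $IU=UI$, and that $V=U/IU$ is an invertible $B$-bimodule. Then $U$ is f.g. projective over $R$ on each side.*

*Proof.* Choose $u_1,\dots,u_t\in U$ with $U=\sum_ju_jR+UI$. We first show:
$$\text{if } s\in S \text{ and } su_j\in U \text{ for all } j, \text{ then } s\in R. \tag{3.1}$$
Suppose such an $s$ lies in $I^{-m}$ with $m\ge1$. Then
$$sU\subseteq U+I^{-m}UI=I^{1-m}U.$$
So the subset $I^ms$ of $R$ annihilates $V$. Since $V$ is faithful over $B$, we get $I^ms\subseteq I$, that is, $s\in I^{1-m}$. Induction on $m$ proves (3.1).

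Fix the associative Morita pairings between $E$ and $E^{-1}$, and write them as products. Since $E=SU$, we can write
$$1=\sum_{i=1}^qy_ix_i,\qquad y_i\in E^{-1},\quad x_i\in U.$$
Choose $m\geq 0$ such that the finitely many elements $y_iu_j\in S$ lie in $I^{-m}$. For $u\in I^mU=UI^m$ we have
$$(uy_i)u_j=u(y_iu_j)\in U.$$
By (3.1), $uy_i\in R$. Since $u=\sum_i(uy_i)x_i$, the inclusion of left modules $\iota:I^mU\to U$ factors through $R^q$.

The cokernel $K=U/I^mU$ has a finite filtration with factors $L_j\otimes_BV$. These are f.g. projective left $B$-modules. So $K$ is f.g. and has projective dimension at most one over $R$. The $x_i$, together with lifts of generators of $K$, generate $U$.

For any left module $N$ there is an exact sequence
$$\operatorname{Ext}^1_R(U,N)\xrightarrow{\ \iota^*\ }\operatorname{Ext}^1_R(I^mU,N)\to\operatorname{Ext}^2_R(K,N)=0 .$$
Here $\iota^*=0$, because $\iota$ factors through a free module. Thus $I^mU$ is projective, and so is $U\cong I^{-m}\otimes_RI^mU$. The argument on the right is symmetric. ∎

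### 3.2. The dual complex when $R$ is smooth

Suppose that $R$ is smooth, and write $\Theta=\Theta_R$. By (2.2),
$$B\otimes^L_R\Theta\cong V[-n],\qquad\Theta\otimes^L_RB\cong V'[-n], \tag{3.2}$$
where $V=U_B\otimes_BL_{-1}$ and $V'=L_{-1}\otimes_BU_B$ are invertible $B$-bimodules.

By (H1) and (2.1), $S$ is smooth and $\Theta_S\cong S\otimes_R\Theta\otimes_RS$. We claim that the natural maps
$$S\otimes_R\Theta\longrightarrow\Theta_S\longleftarrow\Theta\otimes_RS \tag{3.3}$$
are quasi-isomorphisms.

Put $Y=\Theta\otimes_RS$. Then $B\otimes_R^LY\cong V\otimes_RS[-n]=0$, so $I\otimes_RY\to Y$ is a quasi-isomorphism. Tensoring with negative powers of $I$ and passing to the direct limit shows that $Y\to S\otimes_RY$ is one too. The other map is handled symmetrically.

### 3.3. (a) implies (b) and (c)

Let $R$ be twisted CY. It is smooth, hence $FP_\infty$. Since $V\ne0$, formula (3.2) shows that its dimension is $n$.

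By (3.3), $\Theta_S\cong E[-n]$ with $E\cong S\otimes_RU_R\cong U_R\otimes_RS$. This bimodule is f.g. projective over $S$ on each side, so it is invertible by Lemma 2.2. Thus (b) holds, and (c) holds with $U_0=U_R$.

### 3.4. (b) implies (a)

*Step 1: $R$ is smooth.* By (H2) and induction, $H^j(R,M)=0$ for $j>n$ whenever a power of $I$ kills $M$ on one side. Since $R$ is $FP_\infty$, the functors $H^j(R,-)$ commute with direct limits. So the same vanishing holds for every bimodule that is torsion on one side. By (H1) and the hypothesis on $S$, it also holds for $S$-bimodules.

For an arbitrary bimodule $M$, consider
$$M\to S\otimes_RM\to S\otimes_RM\otimes_RS .$$
The kernel and cokernel of each map are torsion on one side. Both maps are therefore injective on $H^j(R,-)$ for $j>n+1$. Hence $H^j(R,M)=0$ for $j>n+1$. So $R$ is $FP_\infty$ and has finite projective dimension over $R^e$, which makes it smooth. Section 3.2 now applies.

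*Step 2: $\Theta$ is concentrated in degree $n$.* Put $T^i=H^i(\Theta)$. By (3.3), $S\otimes_RT^i=0$ for $i\ne n$. Consider the exact sequence
$$H^{i-1}(B\otimes^L_R\Theta)\to I\otimes_RT^i\to T^i\to H^i(B\otimes^L_R\Theta).$$
For $i\ne n+1$, the middle map is injective by (3.2). Tensoring with negative powers of $I$ shows that $T^i\to S\otimes_RT^i$ is injective. Hence $T^i=0$ for $i\ne n,n+1$, and $U:=T^n$ embeds in $E:=U_S$.

The complex $\Theta$ is a bounded complex of f.g. projective bimodules with no cohomology above degree $n+1$. So $T^{n+1}$ is a f.g. bimodule. It is torsion on the left, so a single power of the two-sided ideal $I$ kills it. The exact sequence also gives $IT^{n+1}=T^{n+1}$. Therefore $T^{n+1}=0$.

*Step 3: $U$ is invertible.* Now (3.2) gives bimodule isomorphisms $U/IU\cong V$ and $U/UI\cong V'$. Since $VI=0$ and $IV'=0$, we obtain $UI=IU$. By (3.3), $SU=E=US$. Lemma 3.1 shows that $U$ is f.g. projective on each side, and Lemma 2.2 shows that it is invertible.

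This proves (a), and also the displayed formulas of Theorem A.

### 3.5. (c) implies (b)

We use two published results.

- *The Bieri–Eckmann criterion* [BE]. Let $1\le s\le\infty$. A finitely presented left module $X$ over a ring $\Lambda$ is $FP_s$ if and only if $\operatorname{Tor}^\Lambda_i(\prod\Lambda,X)=0$ for $1\le i<s$ and all products of copies of $\Lambda$.
- *Van den Bergh duality* [VdB]. If $S$ is twisted CY of dimension $n$, then $H_i(S,M)\cong H^{n-i}(S,U_S^{-1}\otimes_SM)$ for every $S$-bimodule $M$.

We have $r\ge1$ and $2r\ge n$. Fix an index set for all products below. Since $R$ is $FP_r$, the criterion reduces us to proving
$$H_i\Big(R,\prod(R\otimes R)\Big)=0\qquad(i\ge r). \tag{3.4}$$

Consider the chain obtained by enlarging the two factors alternately:
$$X_0=R\otimes R\ \subseteq\ X_1=I^{-1}\otimes R\ \subseteq\ X_2=I^{-1}\otimes I^{-1}\ \subseteq\ \cdots .$$
Its union is $S\otimes S$. Each $X_m$ is a f.g. projective $R$-bimodule. Each $X_{m+1}/X_m$ is a f.g. projective $B$-$R$-bimodule or $R$-$B$-bimodule.

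Let $j\le r$ and $j<n$. Since $R$ is $FP_r$, the functor $H^j(R,-)$ commutes with increasing unions. Indeed, a cochain on a f.g. term takes values in one member of the union, and it is a cocycle there if it is one in the union. By (H2), the maps $H^j(R,X_m)\to H^j(R,X_{m+1})$ are injective. Hence
$$H^j(R,R\otimes R)\hookrightarrow H^j(R,S\otimes S)=H^j(S,S\otimes S)=0 .$$
Consequently, for these $j$, the functor $H^j(R,-)$ vanishes on every increasing union of products of f.g. projective bimodules.

Put $M_m=\prod X_m$ and $M=\bigcup_mM_m$. Then $M$ is an $S$-subbimodule of $\prod(S\otimes S)$. By (c),
$$U_S^{-1}\cong\operatorname{Hom}_S(S\otimes_RU_0,S)\cong U_0^{-1}\otimes_RS$$
as $R$-$S$-bimodules. Since $U_0^{-1}$ is f.g. projective on each side, the $R$-bimodule
$$N=U_S^{-1}\otimes_SM\cong\bigcup_m\prod\big(U_0^{-1}\otimes_RX_m\big)$$
is an increasing union of products of f.g. projective bimodules. For $i\ge r$ we have $n-i\le r$ and $n-i<n$. So (H1) and duality give
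$$H_i(R,M)\cong H^{n-i}(R,N)=0 .$$

Finally, (H2) gives $H_{i+1}(R,M_{m+1}/M_m)=0$. Thus each map $H_i(R,M_m)\to H_i(R,M_{m+1})$ is injective. Homology commutes with direct limits, so $H_i(R,M_0)$ embeds in $H_i(R,M)=0$. This is (3.4).

### 3.6. The Nakayama automorphism

Assume that (a)–(c) hold, that $I=\hbar R$, that $B$ is a domain, and that $S$ is skew CY. Write $U=U_R\subseteq U_S=Su$, where $u$ is a free generator with $us=\mu_S(s)u$.

We have $\hbar^ju\in U$ for large $j$. Since $U$ is f.g. on the left, $U\subseteq\hbar^{-m}Ru$ for some $m$. As $\hbar$ is not a unit of $R$, there is a least integer $j$ with $v=\hbar^ju\in U$. Then $v\notin\hbar U$.

Write any $x\in U$ as $\hbar^{-i}av$, with $a\in R$ and $i\ge0$ minimal. If $i>0$, then $a\notin\hbar R$ and $av\in\hbar U$. This is impossible, since $U/\hbar U$ is projective over the domain $B$ and the classes of $a$ and $v$ are nonzero.

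So $U=Rv$ is free on $v$, and $va=\tau^j\mu_S(a)v$ for $a\in R$. This completes the proof of Theorem A. ∎

## 4. Proofs of Theorem B and the corollaries

Let $J$ be a graded ideal of a graded algebra $\Lambda$, and put $\bar\Lambda=\Lambda/J$. Call a left module $M$ *discrete* if for each $\gamma$ we have $(J^mM)_\gamma=0$ for $m\gg0$. Discrete modules are closed under subquotients, degree shifts and finite sums. If $M$ is discrete and $JM=M$, then $M=0$. Hence a discrete module $M$ is f.g. whenever $M/JM$ is.

**Lemma 4.1.** *Suppose that $\Lambda$ is discrete. Let $X$ be a bounded above complex of discrete modules, and put $\bar X=\bar\Lambda\otimes^L_\Lambda X$.*

*(a) If $H^i(\bar X)=0$ for $i>b$, then $H^i(X)=0$ for $i>b$, and $H^b(\bar X)=H^b(X)/JH^b(X)$. In particular, $\bar X\cong0$ implies $X\cong0$.*

*(b) If $\bar X\cong\bar Q[-b]$ with $\bar Q$ f.g. projective, then $X\cong Q[-b]$ with $Q$ f.g. projective.*

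*(c) If $\bar X$ is perfect, then $X$ is perfect.*

*Proof.* (a) If $X$ has no cohomology above degree $t$, then $H^t(\bar X)=H^t(X)/JH^t(X)$. This is nonzero when $H^t(X)\ne0$, because $H^t(X)$ is discrete. The claims follow.

(b) Write $\bar Q$ as the image of an idempotent endomorphism of $F/JF$, with $F$ f.g. free. The map $\operatorname{End}(F)_0\to\operatorname{End}(F/JF)_0$ is surjective. Its kernel is nilpotent, because for large $m$ the module $J^mF$ vanishes in the finitely many degrees of a basis of $F$. So the idempotent lifts, and $\bar Q=Q/JQ$ with $Q$ f.g. projective.

Using (a), lift $Q\to\bar Q=H^b(X)/JH^b(X)$ to a map into the cocycles of $X^b$. The resulting chain map $Q[-b]\to X$ becomes an isomorphism after applying $\bar\Lambda\otimes_\Lambda^L-$. Its cone is acyclic by (a).

(c) Represent $\bar X$ by f.g. projectives in degrees $[a,b]$, and induct on $b-a$. The case $a=b$ is (b).

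Let $a<b$. By (a), $H^b(X)$ is f.g. Choose a f.g. free module $F$ and a chain map $F[-b]\to X$ that is surjective on $H^b$. Its cone $X'$ is a bounded above complex of discrete modules. The complex $\bar X'$ is represented by f.g. projectives in degrees $[a,b]$, and $H^b(\bar X')=0$. The last differential therefore splits, so $\bar X'$ is represented in degrees $[a,b-1]$. By induction $X'$ is perfect, and hence so is $X$. ∎

### Proof of Theorem B

Choose a small ideal $I$ and a factorization $R\to B\to\bar R=R/I$ of the quotient map.

By Lemma 2.1(a), $B$ is perfect over $R\otimes B^o$. Extending scalars along $B\to\bar R$ shows that $\bar R$ is perfect over $R\otimes\bar R^o$.

Take $\Lambda=R^e$, $J=R\otimes I^o$ and $X=R$. Since $I$ is small, $\Lambda$ and its cyclic module $R$ are discrete. Moreover $\bar X\cong R\otimes_R^L\bar R=\bar R$. Lemma 4.1(c) shows that $R$ is smooth.

Proposition 2.3 now gives the final formulas and the two implications that assume (i).

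It remains to deduce (i) from (ii) and (iii). By (2.2),
$$B\otimes^L_R\Theta_R\cong(U_B\otimes_BW)[-d-c].$$
Hence $\bar R\otimes^L_R\Theta_R$ is a f.g. projective left $\bar R$-module placed in degree $d+c$.

The complex $\Theta_R$ is a bounded complex of f.g. bimodules. Since $I$ is small, its terms are discrete as left $R$-modules with respect to $I$. Apply Lemma 4.1(b) with $\Lambda=R$ and $J=I$. It shows that the cohomology of $\Theta_R$ is concentrated in degree $d+c$ and is f.g. projective on the left. The second formula in (2.2) gives the same conclusion on the right. Lemma 2.2 yields (i). ∎

### Proof of Corollary C

The functor $\operatorname{RHom}_R(-,R)$ is a duality between perfect complexes of left modules and of right modules. It sends $B$ to $W[-c]$. Therefore $W_R$ is perfect, and $\operatorname{RHom}_{R^o}(W,R)\cong B[-c]$ as bimodules.

The endomorphisms of ${}_RB$ are the right multiplications by elements of $B$. By the same duality, the left action gives an isomorphism $B\to\operatorname{End}_{B^o}(W)$. So $W$ is an invertible $B$-bimodule by Morita theory.

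It follows that $B\cong W^{-1}\otimes_BW$ is perfect as a right $R$-module, and that
$$\operatorname{RHom}_{R^o}(B,R)\cong\operatorname{Hom}_{B^o}\big(W^{-1},\operatorname{RHom}_{R^o}(W,R)\big)\cong W[-c].$$
Theorem B shows that $R$ is twisted CY of dimension $d+c$, with
$$U_R/IU_R\cong U_B\otimes_BW,\qquad U_R/U_RI\cong W\otimes_BU_B .$$
Both bimodules are killed by $I$ on both sides, so $IU_R=U_RI$.

Now let $B$ be skew CY, and let $W\cong B(\lambda)$ as a right module. Since $W$ is invertible, $W\cong{}^1B^\nu(\lambda)$ for an automorphism $\nu$. Thus
$$U_R/IU_R\cong{}^1B^{\mu_B\nu}(\ell_B+\lambda).$$
Lift its standard generator to a homogeneous element $u\in U_R$. The map $R(\ell_B+\lambda)\to U_R$, $a\mapsto au$, is an isomorphism by Lemma 4.1(a) applied to its cone.

So $R$ is skew CY, with $\mu_R$ defined by $ua=\mu_R(a)u$. The equality $IU_R=U_RI$ gives $\mu_R(I)=I$. Reduction modulo $I$ gives $\bar\mu_R=\mu_B\nu$. ∎

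### Proof of Corollary D

Put $R=\operatorname{gr}A$ and $I=R_{>0}$, a small ideal. The hypotheses imply that $R$ is free over $C$ on each side, and that $I=RC_{>0}=C_{>0}R$. Hence ${}_RB=R\otimes_C^Lk$ is perfect, and
$$\operatorname{RHom}_R(B,R)\cong\operatorname{RHom}_C(k,C)\otimes^L_CR\cong B(\lambda)[-c]$$
as right $R$-modules. By Corollary C, $R$ is twisted (respectively skew) CY of dimension $d+c$.

The passage from $\operatorname{gr}A$ to $A$ is known [WZ]. We include a proof by the Rees algebra method of [ZSL, §4].

Let $\tilde A=\bigoplus_jF_jt^j$. The element $t$ is central and regular, and $\tilde A/t\tilde A=R$. By Corollary C, $\tilde A$ is twisted (respectively skew) CY of dimension $d+c+1$. Since its bimodule resolution is f.g. in each term, this remains true after forgetting the grading.

By (H1), $\tilde A[t^{-1}]=A[t^{\pm1}]$ is smooth. Specializing $t$ to $1$ on both sides shows that
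$$A\otimes^L_{A[t^{\pm1}]}A\cong A\oplus A[1]$$
is perfect over $A^e$. So $A$ is smooth.

The map $\tilde A\to\tilde A/(t-1)=A$ satisfies (iii) with $c=1$ and $W=W'=A$. By Proposition 2.3, $A$ is twisted CY of dimension $d+c$, with $U_A\cong A\otimes_{\tilde A}U_{\tilde A}$. In the skew case this is free of rank one on the left, so $A$ is skew CY. ∎

## 5. Examples

**Example 5.1: Theorem A needs a finiteness condition.** The algebra
$$A=k\langle x,y,z,w\rangle/([x,y]+[z,w])$$
is AS regular of dimension $2$ [Zh], hence skew CY [RRZ, Lemma 1.2]. So $S=A\otimes k[\hbar^{\pm1}]$ is skew CY of dimension $3$.

Let $R$ be the preimage of $k[x,y,\hbar]$ under the map $S\to k[x,y,\hbar^{\pm1}]$ that kills $z$ and $w$. Then $\hbar$ is central and regular in $R$. We have $R[\hbar^{-1}]=S$, and $R/\hbar R=k[x,y]$ is CY of dimension $2$.

However, $R$ is not $FP_1$. Give $\hbar$ degree $0$ and give $x,y,z,w$ degree $1$. Let $R$ act on
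$$R_1=k[\hbar]x\oplus k[\hbar]y\oplus k[\hbar^{\pm1}]z\oplus k[\hbar^{\pm1}]w$$
through $R_0=k[\hbar]$. The projection $R\to R_1$ is a surjective derivation, so $R_1$ is a quotient of $\ker(R\otimes R\to R)$. But $R_1$ is not a f.g. bimodule. Thus $R$ is not smooth.

**Example 5.2: Theorem A needs the condition on $S$.** Let $\operatorname{char}k\ne2$, $R=k[t^2,t^3]$ and $\hbar=t^2-1$. Then $R^e$ is noetherian, and $R/\hbar R\cong k\times k$ is CY of dimension $0$. But $R$ is singular, so it is not smooth.

**Example 5.3: in Theorem B, $\mu_R$ need not preserve the kernel.** Let $R$ be generated in degree one by $x$, $y$ and a central element $t$, with $xy-yx=ty$. It is a noetherian Ore extension of $k[t,y]$ of finite global dimension.

The element $y$ is regular normal, with $\tau(x)=x-t$ and $R/yR=k[t,x]$. By Corollary C, $R$ is skew CY and $\mu_R(x)\equiv x+t \pmod{yR}$. The map $R\to R/(x,y)=k[t]$ satisfies (i) and (ii), and hence (iii), with $c=2$. Yet $\mu_R$ does not preserve $(x,y)$. So Theorem B covers quotients that Corollary C does not.
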